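\documentclass[11pt,leqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\K{{\mathbb K}}
\def\LL{{\mathcal L}}
\def\KK{{\mathcal K}}
\DeclareMathOperator{\rea}{Re}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[The Bishop-Phelps-Bollob\'as property and compact operators]
{The Bishop-Phelps-Bollob\'as property and \\ norm attaining compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Bishop-Phelps-Bollob\'as property for operators does not imply its version for compact operators, which answers a question of Dantas, Garc\'{\i}a, Maestre and Mart\'{\i}n. There are separable Banach spaces $X$ and $Y$ such that the pair $(X,Y)$ has the property, although all norm attaining compact operators from $X$ into $Y$ lie in one closed hyperplane of the space of compact operators. A subspace of $c_0$ with the approximation property can serve as $X$ exactly when its dual fails the approximation property. We also show that Lindenstrauss property A does imply its version for compact operators.
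\end{abstract}

\maketitle

\section{Introduction}

By the Bishop-Phelps Theorem \cite{BP}, every continuous linear functional on a Banach space is a limit of norm attaining ones. Lindenstrauss \cite{Lin} showed that this fails for operators and introduced two properties. A Banach space $X$ has \emph{property A} if the norm attaining operators from $X$ into every Banach space are dense. A Banach space $Y$ has \emph{property B} if the same holds for operators from every Banach space into $Y$. This paper concerns the following question: if all operators between two spaces can be approximated by norm attaining ones, can the approximation of a compact operator be chosen compact?

All spaces are over the same field $\K$, real or complex. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$. The spaces of bounded and of compact operators from $X$ into $Y$ are $\LL(X,Y)$ and $\KK(X,Y)$.

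We use the refinement of the Bishop-Phelps Theorem due to Bollob\'as \cite{Bol} in the form given in \cite[Corollary 2.4(a)]{CKMMR}. If $0<\varepsilon<1$, $x\in B_X$, $x^*\in B_{X^*}$ and $\rea x^*(x)>1-\varepsilon^2/2$, then there are $y\in S_X$ and $y^*\in S_{X^*}$ with $y^*(y)=1$, $\|y-x\|<\varepsilon$ and $\|y^*-x^*\|<\varepsilon$. The operator version of this statement was introduced by Acosta, Aron, Garc\'{\i}a and Maestre \cite{AAGM}.

\begin{definition}
The pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property} (BPBp) if to each $0<\varepsilon<1$ there corresponds $\eta(\varepsilon)>0$ with the following property. Whenever $T\in S_{\LL(X,Y)}$ and $x_0\in S_X$ satisfy $\|Tx_0\|>1-\eta(\varepsilon)$, one can find $S\in S_{\LL(X,Y)}$ and $x_1\in S_X$ with
$$
\|Sx_1\|=1,\qquad \|x_1-x_0\|<\varepsilon,\qquad \|S-T\|<\varepsilon .
$$
If this holds with $\KK(X,Y)$ in place of $\LL(X,Y)$, for both $T$ and $S$, the pair has the \emph{BPBp for compact operators}.
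\end{definition}

The second property was studied systematically by Dantas, Garc\'{\i}a, Maestre and Mart\'{\i}n \cite{DGMM}. It does not imply the first. Indeed, the pair $(L_1[0,1],C[0,1])$ has the BPBp for compact operators by \cite{ACK}, but its norm attaining operators are not dense \cite{Sch}. Whether the BPBp implies the BPBp for compact operators was left open in \cite{DGMM}; see also the survey \cite{DGMR}. For concrete pairs the compact version has been obtained by inspecting the proof of the general one, most recently for complex $C(K)$-spaces in \cite{DdR}.

The closest negative result is due to Mart\'{\i}n \cite{Mar1}, who found compact operators that are not limits of norm attaining operators at all. Such pairs fail the BPBp, so they do not decide the question. In \cite{Mar2} he considered the versions of properties A and B in which both the given operator and its approximations are compact. They are called A$^k$ and B$^k$, and he asked whether they follow from A and B.

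Our main result (Theorem \ref{th-main} and Corollary \ref{cor-example}) answers the question of \cite{DGMM} in the negative. We construct separable spaces $X$ and $Y$ such that $(X,Y)$ has the BPBp and the norm attaining compact operators do not even span a dense subspace of $\KK(X,Y)$. Thus the denseness of norm attaining operators does not pass to compact operators either. Among the subspaces of $c_0$ with the approximation property, we determine exactly those that can be used as $X$ (Corollary \ref{cor-char}).

In the positive direction, we show that property A implies A$^k$ (Proposition \ref{prop-A}). For property B we have only a partial result (Proposition \ref{prop-B}), and we do not decide whether B implies B$^k$ in general.

Our treatment of the range space has a parallel in the work of Acosta, Masty{\l}o and Soleimani-Mourchehkhorti on sums with respect to a uniformly monotone lattice \cite[Theorem 2.10]{AMS}. In their argument each functional of a norming set is assigned one face of the unit ball, which serves for all the vectors that it almost norms. The defects in the triangle inequality are then added over the coordinates, and the lattice controls the coordinates that behave badly. Here $Y$ is a renormed $\ell_1$-sum in which such faces are created, each on a coordinate of its own, and this gives the BPBp. Adding the defects over the coordinates then shows that no face of $B_Y$ is large enough to help a compact operator.

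We use two older ideas. Producing faces by means of extra coordinates goes back to Partington \cite{Par}. Playing the flatness of the sphere of a subspace of $c_0$ against the failure of the approximation property is the method of \cite{Mar1}, which builds on \cite{Lin}.

We abbreviate approximation property to AP and metric approximation property to MAP. An operator is \emph{approximable} if it is a norm limit of finite rank operators. The following classical facts can be found in \cite[Sections 1.e and 2.d]{LT} and \cite{Cas}.

\begin{proposition}\label{prop-AP}
Let $Z$ be a Banach space.
\begin{itemize}
\item[(a)] If $Z$ has the AP, every compact operator into $Z$ is approximable.
\item[(b)] $Z^*$ has the AP if and only if every compact operator defined on $Z$ is approximable. In that case $Z$ has the AP.
\item[(c)] If $Z^*$ is separable and has the AP, then it has the MAP.
\item[(d)] If $Z^*$ has the MAP, its identity can be approximated uniformly on compact sets by adjoints of finite rank contractions on $Z$.
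\item[(e)] Some closed subspace of $c_0$ fails the AP.
\end{itemize}
\end{proposition}

\section{The main results}

We begin with two situations in which compactness can be kept. The first follows from a simple iteration, and it shows that a counterexample must involve a failure of the MAP on both sides. Related transfer results appear in \cite{DGMM}.

\begin{proposition}\label{prop-MAP}
Assume that $X^*$ or $Y$ has the MAP. If $(X,Y)$ has the BPBp, then it has the BPBp for compact operators.
\end{proposition}

\begin{proof}
Let $\eta$ be a function for the BPBp, with $\eta(\varepsilon)<\varepsilon$. Suppose that $T\in S_{\KK(X,Y)}$, $x\in S_X$, $\|Tx\|>1-\eta(\varepsilon)$ and $0<\delta<\varepsilon/2$. We claim that there are $T'\in S_{\KK(X,Y)}$ and $x'\in S_X$ with
\begin{equation}\label{step}
\|T'-T\|<2\varepsilon,\qquad \|x'-x\|<\varepsilon,\qquad \|T'x'\|>1-\delta .
\end{equation}

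Let $S$ and $x'$ be given by the BPBp. If $Y$ has the MAP, take a finite rank contraction $P$ on $Y$ with $\|PT-T\|<\delta$ and $\|PSx'-Sx'\|<\delta$, and put $S'=PS$. If $X^*$ has the MAP, choose $y^*\in S_{Y^*}$ with $y^*(Sx')=1$. Take a finite rank contraction $P$ on $X$ with $\|P^*T^*-T^*\|<\delta$ and $\|P^*S^*y^*-S^*y^*\|<\delta$, and put $S'=SP$. In both cases
$$
\|S'-T\|<\varepsilon+\delta \qquad\text{and}\qquad 1-\delta<\|S'x'\|\le\|S'\|\le1,
$$
so $T'=S'/\|S'\|$ satisfies \eqref{step}.

Now put $\varepsilon_n=2^{-n-1}\varepsilon$, and let $T_1\in S_{\KK(X,Y)}$ and $x_1\in S_X$ satisfy $\|T_1x_1\|>1-\eta(\varepsilon_1)$. By the claim there are $T_n\in S_{\KK(X,Y)}$ and $x_n\in S_X$ with
$$
\|T_{n+1}-T_n\|<2\varepsilon_n,\qquad \|x_{n+1}-x_n\|<\varepsilon_n,\qquad \|T_nx_n\|>1-\eta(\varepsilon_n).
$$
The limit of $(T_n)$ is compact and attains its norm at the limit of $(x_n)$. These limits are at distance less than $\varepsilon$ from $T_1$ and $x_1$, respectively.
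\end{proof}

No approximation hypothesis is needed when $X$ behaves well for every range. The approximations below have the form $TU$, so they belong to every operator ideal that contains $T$.

\begin{proposition}\label{prop-A}
If $X$ has property A, then it has property A$^k$. If $(X,Y)$ has the BPBp for every $Y$, then $(X,Y)$ has the BPBp for compact operators for every $Y$.
\end{proposition}

\begin{proof}
For $T\in S_{\KK(X,Y)}$ let $X_T$ be the space $X$ with the equivalent norm
$$
\tn{x}=\max\bigl\{\|Tx\|,\tfrac12\|x\|\bigr\}.
$$
The identity $I:X\to X_T$ has norm one. Let $0<\varepsilon<1/4$, and suppose that $U:X\to X_T$ attains its norm $s$ at $x_1\in S_X$ and that $\|U-I\|<\varepsilon$ in $\LL(X,X_T)$. Then
$$
\tfrac12\|Ux_1\|\le \tfrac12+\tn{Ux_1-x_1}<\tfrac12+\varepsilon<1-\varepsilon<s .
$$
Hence $\|TUx_1\|=s\ge\|TU\|$. So the compact operator $TU$ has norm $s$ and attains it at $x_1$, and $\|TU-T\|<\varepsilon$. This proves the first assertion.

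For the second, fix $Y$. The pair formed by $X$ and the $c_0$-sum of all the spaces $X_T$ has the BPBp with some function $\eta$. By \cite[Theorem 2.1]{ACKLM}, each pair $(X,X_T)$ has the BPBp with the same $\eta$. If $x_0\in S_X$ and $\|Tx_0\|>1-\eta(\varepsilon)$, then $\tn{x_0}>1-\eta(\varepsilon)$. We can therefore choose $U$ and $x_1$ as above with $s=1$ and $\|x_1-x_0\|<\varepsilon$.
\end{proof}

We turn to the counterexample. The next lemma collects some known properties of subspaces of $c_0$. Its proof uses the theorem of Bessaga and Pe{\l}czy\'nski that, in a space without copies of $c_0$, every weakly unconditionally Cauchy series converges \cite[Section 2.e]{LT}.

\begin{lemma}\label{le-c0}
Let $X$ be a closed subspace of $c_0$.
\begin{itemize}
\item[(a)] For each $x_0\in S_X$ there is a closed subspace $X_1\subset X$ of finite codimension such that $\|x_0\pm x\|\le1$ for all $x\in\frac12B_{X_1}$.
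\item[(b)] Every operator from $X$ into a reflexive space is compact.
\item[(c)] Let $T$ be an operator from $X$ into the $\ell_1$-sum of a sequence of Banach spaces, and let $P_m$ be the natural partial sum projections. Then $\|T-P_mT\|\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $N$ with $|x_0(n)|\le1/2$ for $n>N$. Let $X_1$ consist of the elements of $X$ whose first $N$ coordinates vanish.

(b) The dual $X^*$ is separable. So if $T$ is not compact, there is a weakly null sequence $(x_n)$ in $S_X$ with $\inf_n\|Tx_n\|>0$. After passing to a subsequence, $(x_n)$ is equivalent to the usual basis of $c_0$. Then $\sum Tx_n$ is weakly unconditionally Cauchy and divergent, which is impossible in a reflexive space.

(c) Otherwise there are $\delta>0$ and norm one functionals $\varphi_n$, supported on disjoint finite sets of coordinates, with $\|T^*\varphi_n\|>\delta$. The series $\sum T^*\varphi_n$ is then weakly unconditionally Cauchy and divergent. This is impossible, because the separable dual space $X^*$ contains no copy of $c_0$.
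\end{proof}

We record the failure of the AP in $X^*$ by a single functional, together with an estimate that lets us work in a Hilbert space.

\begin{lemma}\label{le-Phi}
Let $X$ be a closed subspace of $c_0$ such that $X^*$ fails the AP. Then there are a separable reflexive space $W$, an injective contraction $J:W\to\ell_2$, a nonzero functional $\Phi\in\LL(X,W)^*$ that vanishes on the approximable operators, and numbers $M_n\ge1$ such that
\begin{equation}\label{Phi}
|\Phi(A)|\le4^{-n}\|A\|+M_n\|JA\|,\qquad \forall A\in\LL(X,W),\ \forall n\in\N .
\end{equation}
Moreover, $\LL(X,W)=\KK(X,W)$ is separable.
\end{lemma}

\begin{proof}
By Proposition \ref{prop-AP}(b), some compact operator defined on $X$ is not approximable. Like every weakly compact operator, it factors through a reflexive space $W$ \cite{DFJP}, which we may take to be separable. The factor from $X$ into $W$ is not approximable, so the Hahn-Banach Theorem provides $\Phi$. Since $W$ is separable, there is an injective contraction $J:W\to\ell_2$. Since $W$ is reflexive, $J^*$ has norm dense range.

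By Lemma \ref{le-c0}(b) we have $\LL(X,W)=\KK(X,W)$. Let $\Omega=B_{X^{**}}\times B_{W^*}$ with the product of the weak-star topologies. This is a compact metrizable space, and the formula
$$
\widehat A(x^{**},w^*)=x^{**}(A^*w^*)
$$
defines a linear isometry from $\KK(X,W)$ into $C(\Omega)$. In particular, $\KK(X,W)$ is separable.

Suppose that for some $n$ no number $M_n$ satisfies \eqref{Phi}. Then there are norm one operators $A_m$ with $|\Phi(A_m)|>4^{-n}+m\|JA_m\|$, and so $\|JA_m\|\to0$. It follows that $\|A_m^*w^*\|\to0$ for $w^*$ in the range of $J^*$, hence for every $w^*\in W^*$. Thus $\widehat A_m\to0$ pointwise on $\Omega$. By dominated convergence, $A_m\to0$ weakly, which contradicts $|\Phi(A_m)|>4^{-n}$.
\end{proof}

We now define the range space. Fix $X$, $W$, $J$, $\Phi$ and $(M_n)$ as in Lemma \ref{le-Phi}. Define two decreasing sequences of positive numbers by
\begin{equation}\label{param}
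\theta_1=\tfrac12,\qquad \kappa_n=2^{-n-2}\theta_n,\qquad \theta_{n+1}=8^{-n}M_n^{-2}\kappa_n .
\end{equation}

Let $Y$ be the $\ell_1$-sum of $W$ and a sequence of copies of $\K\oplus_\infty X$. For $y\in Y$, denote by $Qy\in W$ its coordinate in $W$, and by $(t_j(y),R_jy)\in\K\times X$ its coordinate in the $j$-th copy. Put
$$
v_j(y)=\max\bigl\{|t_j(y)|,\|R_jy\|\bigr\},\qquad p_0(y)=\|Qy\|+\|JQy\| .
$$
Let $P_m$ be the projection that keeps $Qy$ and the coordinates $1,\dots,m$.

Fix a countable dense subset $\mathcal G$ of $B_{\LL(X,W)}$. Choose a sequence of quadruples $(m_j,l_j,k_j,G_j)$, $j\in\N$, that takes every value in $(\N\cup\{0\})\times\N\times\N\times\mathcal G$ and satisfies $m_j<j$ for all $j$. Define operators $L_j:Y\to W$ by
$$
L_0=Q,\qquad L_j=Q-2^{k_j}G_jR_j\quad(j\in\N),
$$
and put $k_0=0$.

We define continuous seminorms $p_0\le p_1\le\cdots$ on $Y$ recursively. As soon as $p_m$ is defined, we use the separability of $Y$ to choose linear functionals $g_{m,l}$, $l\in\N$, with
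$$
|g_{m,l}|\le p_m\qquad\text{and}\qquad p_m=\sup_l\rea g_{m,l}.
$$
Given $p_0,\dots,p_{j-1}$, write $k=k_j$ and put
\begin{align}
q_j(y)&=\frac{\bigl|g_{m_j,l_j}(y)+(1+\theta_k)\,t_j(y)\bigr|+\kappa_k\|JL_jy\|}{1+2\kappa_k},\label{def-q}\\
p_j(y)&=\max\bigl\{p_{j-1}(y)+v_j(y),\ q_j(y)\bigr\}.\label{def-p}
\end{align}
Notice that $p_j(y)$ depends only on $P_jy$.

Both $|g_{m_j,l_j}(y)|$ and $\|JQy\|$ are at most $p_{j-1}(y)$, and $2^k\kappa_k=\theta_k/4$. So the numerator in \eqref{def-q} is at most $(1+\kappa_k)p_{j-1}(y)+(1+2\theta_k)v_j(y)$. Therefore
\begin{equation}\label{q-upper}
q_j\le\Bigl(1-\frac{\kappa_{k_j}}2\Bigr)p_{j-1}+(1+2\theta_{k_j})\,v_j ,
\end{equation}
and consequently
\begin{equation}\label{p-bounds}
p_{j-1}+v_j\le p_j\le p_{j-1}+(1+2\theta_{k_j})\,v_j .
\end{equation}
From now on $Y$ carries the norm $\|y\|=\lim_jp_j(y)$. By \eqref{p-bounds},
\begin{equation}\label{equiv}
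\|Qy\|+\sum_{j=1}^\infty v_j(y)\le\|y\|\le2\|Qy\|+2\sum_{j=1}^\infty v_j(y),
\end{equation}
so $Y$ is a separable Banach space. From \eqref{p-bounds} and \eqref{equiv} we also get
\begin{equation}\label{norms}
\|P_my\|=p_m(y)\le\|y\|\qquad\text{and}\qquad\|L_jy\|\le2^{k_j}\|y\| .
\end{equation}

\begin{lemma}\label{le-BPB}
The pair $(X,Y)$ has the BPBp.
\end{lemma}

\begin{proof}
Given $0<\varepsilon<1$, choose $k\in\N$ with $4\cdot2^{-k}<\varepsilon$ and put $\eta=\kappa_k^2/2$. Let $T\in S_{\LL(X,Y)}$ and $x_0\in S_X$ satisfy $\|Tx_0\|>1-\eta$.

By Lemma \ref{le-c0}(c), the operator $T$ is a limit of operators $rP_mT$ with $0<r<1$, and these have norm less than one. An arbitrarily small change in the $W$-coordinate of such an operator places that coordinate in $\mathcal G$. Hence there are $m\in\N$ and $T'\in B_{\LL(X,Y)}$ with
$$
T'=P_mT',\qquad G:=QT'\in\mathcal G,\qquad\|T'-T\|<2^{-k},\qquad\|T'x_0\|>1-\eta .
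$$
Since $\|T'x_0\|=p_m(T'x_0)$, there is $l$ such that the functional $\varphi=g_{m,l}\circ T'\in B_{X^*}$ satisfies $\rea\varphi(x_0)>1-\eta$. The Bishop-Phelps-Bollob\'as Theorem gives $x_1\in S_X$ and $x^*\in S_{X^*}$ with
$$
x^*(x_1)=1,\qquad\|x_1-x_0\|<\kappa_k<\varepsilon,\qquad\|x^*-\varphi\|<\kappa_k .
$$

Put $\mu=(1+2\kappa_k)(1+2^{-k})$ and $\psi=(\mu x^*-\varphi)/(1+\theta_k)$. Since $\mu-1\le2^{-k}+3\kappa_k$, it follows from \eqref{param} that
\begin{equation}\label{psi}
\|\psi\|\le\frac{2^{-k}+4\kappa_k}{1+\theta_k}=2^{-k}.
\end{equation}

Choose $j$ with $(m_j,l_j,k_j,G_j)=(m,l,k,G)$. Then $j>m$. Let $Sx$ be the vector obtained from $T'x$ by placing $(\psi(x),2^{-k}x)$ in the $j$-th coordinate. This defines $S\in\LL(X,Y)$ with $S=P_jS$. For $x\in B_X$, inequality \eqref{psi} gives
$$
p_{j-1}(Sx)+v_j(Sx)\le\|T'x\|+2^{-k}\le1+2^{-k}.
$$
On the other hand, $L_jSx=Gx-2^kG(2^{-k}x)=0$, and so
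$$
q_j(Sx)=\frac{|\varphi(x)+(1+\theta_k)\psi(x)|}{1+2\kappa_k}=(1+2^{-k})\,|x^*(x)| .
$$
By \eqref{def-p} and \eqref{norms} we conclude that $\|S\|=\|Sx_1\|=1+2^{-k}$.

Finally, \eqref{equiv} gives $\|S-T'\|\le2\cdot2^{-k}$. Thus
$$
\Bigl\|\frac S{\|S\|}-T\Bigr\|\le 2^{-k}+\|S-T'\|+\|T'-T\|<4\cdot2^{-k}<\varepsilon . \qedhere
$$
\end{proof}

The operator $S$ just constructed is not compact, because $R_jS$ is a nonzero multiple of the identity of $X$. To prove that this cannot be avoided, we must control every face of $B_Y$, including the faces at points where infinitely many of the seminorms $q_j$ contribute to the norm.

\begin{lemma}\label{le-faces}
Let $y\in S_Y$ and $n\in\N$. There is $j\ge0$, with $k_j\le n$, such that
$$
\|JL_jh\|\le\frac{3\cdot2^{-n}}{M_n}
$$
for every $h\in Y$ that satisfies $\|y\pm h\|\le1$ and $\langle JL_jh,JL_jy\rangle=0$.
\end{lemma}

\begin{proof}
For $i\in\N$ put $e_i=p_i(y)-p_{i-1}(y)-v_i(y)$. By \eqref{p-bounds},
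\begin{equation}\label{e}
0\le e_i\le2\theta_{k_i}v_i(y).
\end{equation}
Let $A=\{i\in\N:e_i>0\}$. For $i\in A$ we have $p_i(y)=q_i(y)>p_{i-1}(y)+v_i(y)$. Hence \eqref{q-upper} and \eqref{param} yield
$$
v_i(y)>\frac{\kappa_{k_i}}{4\theta_{k_i}}\,p_{i-1}(y)=2^{-k_i-4}\,p_{i-1}(y),\qquad\forall i\in A.
$$
Since $v_i(y)\to0$ and $p_{i-1}(y)\to1$, the set $\{i\in A:k_i\le n\}$ is finite. Let $j$ be its largest element, or $j=0$ if it is empty. Every $i\in A$ with $i>j$ has $k_i\ge n+1$. So \eqref{e} and \eqref{equiv} give
\begin{equation}\label{tail}
\sum_{i>j}e_i\le2\theta_{n+1}\sum_{i>j}v_i(y)\le2\theta_{n+1}.
\end{equation}

Now fix $h$ as in the statement. For a seminorm $p$ on $Y$ consider the defect
$$
D(p)=\frac{p(y+h)+p(y-h)}2-p(y)\ge0 .
$$
It is additive in $p$, and
\begin{equation}\label{compare}
p\ge p'\ \Longrightarrow\ D(p)\ge D(p')-\bigl(p(y)-p'(y)\bigr).
\end{equation}
Applying \eqref{compare} to $p_i\ge p_{i-1}+v_i$, we obtain $D(p_i)\ge D(p_{i-1})-e_i$. Also $D(p_i)\to0$, because $\|y\|=1$ and $\|y\pm h\|\le1$. Adding over $i>j$ and using \eqref{tail}, we get
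\begin{equation}\label{D-upper}
D(p_j)\le2\theta_{n+1}.
\end{equation}

Write $a=JL_jy$ and $b=JL_jh$. These vectors are orthogonal, so $\|a+b\|=\|a-b\|$. Hence the defect of the seminorm $\|JL_j(\cdot)\|$ equals $\|a+b\|-\|a\|$. If $j=0$, this seminorm is one of the two summands of $p_0$. If $j\ge1$, then $p_j\ge q_j$ and $p_j(y)=q_j(y)$, so $D(p_j)\ge D(q_j)$ by \eqref{compare}. In this case $\|JL_j(\cdot)\|$ is a summand of $q_j$, with coefficient $\kappa_{k_j}/(1+2\kappa_{k_j})\ge\kappa_n/2$. In both cases
$$
D(p_j)\ge\frac{\kappa_n}2\bigl(\|a+b\|-\|a\|\bigr).
$$
Together with \eqref{D-upper} and \eqref{param}, this gives
$$
\|a+b\|-\|a\|\le\frac{4\theta_{n+1}}{\kappa_n}=4\cdot8^{-n}M_n^{-2}.
$$
By \eqref{norms}, both $\|a\|$ and $\|a+b\|$ are at most $2^n$. Therefore
$$
\|b\|^2=\bigl(\|a+b\|-\|a\|\bigr)\bigl(\|a+b\|+\|a\|\bigr)\le8\cdot4^{-n}M_n^{-2},
$$
and the lemma follows.
\end{proof}

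We can now prove the main result.

\begin{theorem}\label{th-main}
Let $X$ be a closed subspace of $c_0$ such that $X$ has the AP and $X^*$ fails it. Then there is a separable Banach space $Y$ with the following two properties.
\begin{itemize}
\item[(i)] The pair $(X,Y)$ has the BPBp.
\item[(ii)] The norm attaining compact operators from $X$ into $Y$ are contained in a closed hyperplane of $\KK(X,Y)$.
\end{itemize}
In particular, $(X,Y)$ fails the BPBp for compact operators.
\end{theorem}

\begin{proof}
Let $Y$ be the space constructed above. Assertion (i) is Lemma \ref{le-BPB}.

The map $S\mapsto\Phi(QS)$ is a continuous linear functional on $\KK(X,Y)$. It is nonzero, since every operator from $X$ into $W$ is compact and may be regarded as an operator into the summand $W$ of $Y$. To prove (ii), we show that $\Phi(QS)=0$ whenever $S\in\KK(X,Y)$ and $\|S\|=\|Sx_0\|=1$ for some $x_0\in S_X$.

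Put $y=Sx_0$. Let $X_1$ be the subspace given by Lemma \ref{le-c0}(a), let $\pi$ be a bounded projection from $X$ onto $X_1$, and put $c=\|\pi\|$. Notice that $c$ does not depend on the integer $n$ below.

Fix $n\in\N$ and let $j$ be given by Lemma \ref{le-faces}. The closed subspace
$$
H=\bigl\{x\in X_1:\langle JL_jSx,JL_jy\rangle=0\bigr\}
$$
has codimension at most one in $X_1$. So there is a projection from $X_1$ onto $H$ of norm at most $3$. Composing it with $\pi$, we obtain a projection $\Pi$ from $X$ onto $H$ such that $\|\Pi\|\le3c$ and $I-\Pi$ has finite rank.

If $x\in B_X$, then $\Pi x/(6c)\in\frac12B_H$. Hence the vector $h=S\Pi x/(6c)$ satisfies $\|y\pm h\|\le1$ and $\langle JL_jh,JL_jy\rangle=0$. By Lemma \ref{le-faces} and \eqref{norms},
\begin{equation}\label{two}
\|JL_jS\Pi\|\le\frac{18c\,2^{-n}}{M_n}\qquad\text{and}\qquad\|L_jS\Pi\|\le3c\,2^n .
\end{equation}

Next we check that $\Phi(QS)=\Phi(L_jS\Pi)$. If $j\ge1$, then $R_jS$ is a compact operator into $X$, and $X$ has the AP. Hence $QS-L_jS=2^{k_j}G_jR_jS$ is approximable. For $j=0$ this difference is zero. Moreover, $L_jS-L_jS\Pi$ has finite rank. The equality follows because $\Phi$ vanishes on the approximable operators.

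Combining \eqref{Phi} and \eqref{two}, we conclude that
$$
|\Phi(QS)|\le4^{-n}\cdot3c\,2^n+18c\,2^{-n}=21c\,2^{-n}.
$$
Since $n$ is arbitrary, $\Phi(QS)=0$. This proves (ii).

The last assertion follows because the BPBp for compact operators implies that the norm attaining compact operators are dense in $\KK(X,Y)$.
\end{proof}

Spaces $X$ as in Theorem \ref{th-main} were found by Johnson and Schechtman \cite[Corollary JS]{JO}, whose example even has a Schauder basis. The same example is used in \cite{Mar1}. We recall the part of the known construction that we need, which works for both scalar fields.

\begin{corollary}\label{cor-example}
In both the real and the complex case, there are separable Banach spaces $X$ and $Y$ such that $(X,Y)$ has the BPBp and the norm attaining compact operators are not dense in $\KK(X,Y)$.
\end{corollary}

\begin{proof}
Let $Z$ be a closed subspace of $c_0$ without the AP, and let $(Z_n)$ be an increasing sequence of finite-dimensional subspaces whose union is dense in $Z$. Let $X_0$ be the space of convergent sequences $(z_n)$ with $z_n\in Z_n$, under the supremum norm. The finite rank contractions
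$$
(z_n)\mapsto(z_1,\dots,z_{m-1},z_m,z_m,\dots)
$$
converge pointwise to the identity, so $X_0$ has the AP. Writing $z=\lim z_n$, the map $(z_n)\mapsto(z,z_1-z,z_2-z,\dots)$ is an isomorphism from $X_0$ onto a closed subspace $X$ of $c_0(c_0)=c_0$.

Let $\lambda:X_0\to Z$ be the limit operator. For $z\in Z_n$, let $s_nz=(0,\dots,0,z,z,\dots)$, with $n-1$ zeros. Given a free ultrafilter $\mathcal U$ on $\N$, the formula
$$
(\Lambda\varphi)(z)=\lim_{\mathcal U}\varphi(s_nz),\qquad \varphi\in X_0^*,\ z\in\bigcup_nZ_n,
$$
defines a contraction $\Lambda:X_0^*\to Z^*$ such that $\Lambda\lambda^*$ is the identity. Thus $Z^*$, which fails the AP, is isomorphic to a complemented subspace of $X^*$. So $X^*$ fails the AP and Theorem \ref{th-main} applies.
\end{proof}

The hypothesis on $X^*$ in Theorem \ref{th-main} is exactly the right one.

\begin{corollary}\label{cor-char}
For a closed subspace $X$ of $c_0$ with the AP, the following are equivalent.
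\begin{itemize}
\item[(a)] $X^*$ has the AP.
\item[(b)] Whenever $(X,Y)$ has the BPBp, it has the BPBp for compact operators.
\item[(c)] Whenever $Y$ is separable and $(X,Y)$ has the BPBp, the norm attaining compact operators span a dense subspace of $\KK(X,Y)$.
\end{itemize}
\end{corollary}

\begin{proof}
Since $X^*$ is separable, (a) implies (b) by Propositions \ref{prop-AP}(c) and \ref{prop-MAP}. Clearly (b) implies (c), and (c) implies (a) by Theorem \ref{th-main}.
\end{proof}

The space $Y$ in Theorem \ref{th-main} depends on $X$. Our last result shows that it cannot be replaced by a separable space with property B. It is also a partial answer to the question whether B implies B$^k$.

\begin{proposition}\label{prop-B}
Assume that $Y$ has property B and contains no isomorphic copy of $\ell_\infty$, and that $X$ contains no isomorphic copy of $\ell_1$. Then the norm attaining compact operators are dense in $\KK(X,Y)$.
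\end{proposition}

\begin{proof}
Let $T\in S_{\KK(X,Y)}$ and $0<\varepsilon<1/4$. Fix an isometric embedding $i:X\to\ell_\infty(\Gamma)$, put $Z=Y\oplus_1\ell_\infty(\Gamma)$, and define $V:X\to Z$ by $Vx=(Tx,ix)$. Give $Z$ the equivalent norm
$$
\tn{z}=\inf\bigl\{\|x\|+2\|z-Vx\|:x\in X\bigr\}.
$$
Then $\tn{z}\le2\|z\|$ and $\tn{Vx}\le\|x\|$. The coordinate projection $\Theta:(Z,\tn{\cdot})\to Y$ has norm one, and $\Theta V=T$.

By property B, there is an operator $U:(Z,\tn{\cdot})\to Y$ with $\|U-\Theta\|<\varepsilon$ that attains its norm $s>1-\varepsilon$ at some $z_0$ with $\tn{z_0}=1$. Choose $x_n\in X$ such that $\|x_n\|+2d_n\to1$, where $d_n=\|z_0-Vx_n\|$. Since $\|Uz\|\le(1+2\varepsilon)\|z\|$ for all $z\in Z$,
$$
s=\|Uz_0\|\le s\|x_n\|+(1+2\varepsilon)d_n=s-(2s-1-2\varepsilon)d_n+o(1).
$$
As $2s-1-2\varepsilon>0$, we get $d_n\to0$. Because $V$ is an isomorphic embedding, $z_0=Vx_0$ for some $x_0\in S_X$. Hence $S=UV$ attains its norm at $x_0$, and $\|S-T\|<\varepsilon$.

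It remains to see that $S$ is compact. Write $S=U_1T+U_2i$, where $U_1$ and $U_2$ are the restrictions of $U$ to $Y$ and to $\ell_\infty(\Gamma)$. Since $Y$ contains no copy of $\ell_\infty$, the operator $U_2$ is weakly compact \cite{Ros}. By the Dunford-Pettis property of $\ell_\infty(\Gamma)$, it maps weakly Cauchy sequences to norm convergent ones. By Rosenthal's $\ell_1$ theorem, every bounded sequence in $X$ has a weakly Cauchy subsequence. So $U_2i$ is compact, and therefore so is $S$.
\end{proof}

\end{document}
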